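# On the stability of hyperbolic polyhedra in dimension 3: compact case, finite volume case, hyperideal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex hyperbolic polyhedron of finite volume is determined by its dual metric (Hodgson and Rivin, Rivin, Rousset). We make this theorem quantitative, with constants that depend neither on the combinatorics nor on the number of faces. If two dual metrics are $e^\varepsilon$-bi-Lipschitz, the polyhedra agree, up to an isometry and to logarithmic factors, to within $\varepsilon^{1/3}$ in Hausdorff distance and $\varepsilon^{1/2}$ in volume. The Hausdorff exponent cannot exceed $1/2$. The same estimates hold for hyperideal polyhedra in terms of their dihedral angles.

**Résumé.** Nous rendons quantitative la rigidité des polyèdres hyperboliques de volume fini relativement à leur métrique duale, avec des constantes indépendantes du nombre de faces. Le résultat s'applique aux polyèdres hyperidéaux et à leurs angles dièdres.

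## 1. Introduction

Given a map from a space of polyhedra to some of their geometric data, one can ask three questions of increasing strength:

- Is the map injective?
- Is its inverse continuous when the number of faces is fixed?
- Does its inverse have an explicit modulus of continuity, valid for any number of faces?

This article deals with the third question for the dual metric.

### 1.1 Main results

All polyhedra are convex and have nonempty interior. The outward unit normals to the support planes of a compact polyhedron $P\subset\mathbf H^3$ form a polyhedral sphere in de Sitter space. Its induced metric is the *dual metric* of $P$. An ideal vertex contributes a round hemisphere to this metric. The total area of the dual metric is $4\pi+\operatorname{Area}(\partial P)$.

We start from the following two theorems.

**Theorem 1 (Hodgson and Rivin [HR], Rivin [Ri], Rousset [Ro]).** *For each $n$, the dual metric defines a homeomorphism from the space of finite volume polyhedra with $n$ numbered faces, up to isometry, onto an explicit space of spherical cone metrics.*

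**Theorem 2 (Bao and Bonahon [BB]; see also [Ro]).** *Hyperideal polyhedra of a given combinatorial type are parametrized, up to isometry, by their dihedral angles.*

These results have been extended to manifolds with polyhedral boundary by Schlenker [S3] and Prosanov [P]. Li and Xiang [LX] recently proved that compact polyhedra are determined by their combinatorics and dihedral angles. All these statements are qualitative. For the induced metric of Euclidean convex surfaces, Volkov [V] proved a Hölder stability estimate. I know of no such estimate for the dual metric.

**Definition 1.** At the ideal vertices of a finite volume polyhedron $P$, choose pairwise disjoint horoballs. Each must meet only the faces through its centre, and its horosphere must cut $P$ in a Euclidean polygon of diameter at most $1$. The *total bending* is $\sum_e\theta_e\ell_e$, where $\theta_e$ is the exterior dihedral angle and $\ell_e$ is the length of $e$ outside the horoballs.

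We write $P\in\mathcal P(r,S,M)$ if $P$ contains a ball of radius $r$, its boundary has area at most $S$, and its total bending is at most $M$ for some choice of horoballs.

Every finite volume polyhedron lies in such a class.

**Theorem 3.** *For all $r,S>0$ there is a constant $C$ with the following property. Let $M\ge1$ and $0<\varepsilon\le1/2$. Let $P,P'\in\mathcal P(r,S,M)$, and suppose that there is an $e^\varepsilon$-bi-Lipschitz homeomorphism between their dual metrics. Put*
$$\eta=\begin{cases}M\,\varepsilon\log(1/\varepsilon)&\text{if $P$ and $P'$ are compact,}\\ \big(M+\log(1/\varepsilon)\big)\,\varepsilon\log(1/\varepsilon)&\text{otherwise.}\end{cases}$$
*Let $B(o,r)\subset P$. Then there is an isometry $\gamma$ of $\mathbf H^3$ such that, for the Euclidean Hausdorff distance and volume of the Klein model centred at $o$,*
$$d_H(P,\gamma P')\le C\eta^{1/3},\qquad |P\,\triangle\,\gamma P'|\le C\eta^{1/2}.$$

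The two polyhedra may have different numbers of faces, and the homeomorphism need not respect the cone points.**Corollary 1.** *Suppose that $P$ and $P'$ are compact, with inradius at least $r$ and circumradius at most $\varrho$, and that their dual metrics are $e^\varepsilon$-bi-Lipschitz, $0<\varepsilon\le1/2$. Up to an isometry, their hyperbolic Hausdorff distance is at most $C(r,\varrho)\,(\varepsilon\log(1/\varepsilon))^{1/3}$.*

**Corollary 2.** *Let two hyperideal polyhedra, possibly with ideal vertices, have the same combinatorics and exterior angles satisfying $e^{-\varepsilon}\le\theta'_e/\theta_e\le e^\varepsilon$. If their truncations lie in $\mathcal P(r,S,M)$, then these truncations satisfy the conclusion of Theorem 3.*

**Proposition 1.** *Corollary 1 becomes false if the exponent $1/3$ is replaced by any number larger than $1/2$.*

The proof joins the two dual metrics by a path of conformal metrics (Sections 3 and 4). An exact integral identity bounds the speed of the corresponding convex bodies (Section 2). Ideal and hyperideal vertices are then removed by truncation (Section 5).

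Several ideas come from earlier work. Dular and Schlenker [DS] integrate a bound on the Hessian of a volume functional along a path of boundary metrics, in their study of convex cores. Izmestiev [I] related infinitesimal rigidity to the second variation of the Euclidean volume of the dual body. The use of Reilly's formula to bound that second variation is taken from Kolesnikov and Milman [KM].

**Notation.** We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $r$ and $S$.

## 2. Conformal variations of the dual metric

In this section we prove an infinitesimal form of Theorem 3 for smooth bodies.

### 2.1 Smooth bodies

A *smooth body* is a compact convex set $K\subset\mathbf H^3\subset\mathbf R^{3,1}$ whose boundary is smooth, with positive definite second fundamental form $II$. Let $X:\mathbf S^2\to\partial K$ be a parametrization and $n$ the outward unit normal. The dual metric is $g=\langle dn,dn\rangle$.

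A smooth metric on $\mathbf S^2$ is called *large* if its curvature is less than $1$ and all its closed geodesics are longer than $2\pi$. We use the following theorem.

**Theorem 4 (Schlenker [S1]; see also [S2]).** *The dual metrics of smooth bodies are exactly the large metrics. The parametrized body is unique up to isometry. A smooth one-parameter family of large metrics is realized by a smooth family of parametrized bodies.*

The last assertion is the local inversion step of the proof of this theorem.

Write $dX=dn\circ A$, where $A$ is positive and $g$-self-adjoint. Put
$$h=\operatorname{tr}A,\qquad\kappa=\det A,\qquad\hat A=h\,\mathrm{Id}-A.$$
By the Gauss and Codazzi equations, $g$ has curvature $1-\kappa$ and $\operatorname{div}\hat A=0$.

Let $v$ be the area measure of $g$. Then $\kappa v$ is the area measure of $\partial K$, and $m=hv$ is its mean curvature measure. By Steiner's formula, the area and the total mass of $m$ extend continuously to compact convex sets. For a polyhedron, the latter becomes the total bending.

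For $z$ in the interior of $K$, put $\rho=-\langle n,z\rangle>0$ and $a=-\langle X,z\rangle\ge1$. With derivatives taken for $g$,
$$\nabla^2\rho+\rho\,\mathrm{Id}=aA,\qquad a^2=1+\rho^2+|\nabla\rho|^2,\qquad\nabla a=A\nabla\rho.\tag{1}$$
Define the symmetric operator
$$Lw=\operatorname{div}(a^{-2}\hat A\nabla w)+a^{-2}(h-2\kappa\rho/a)\,w.$$
From (1) and $\hat AA=\kappa\,\mathrm{Id}$ we get
$$\operatorname{div}(a^{-2}\hat A\nabla\rho)=a^{-2}\big(2\kappa(1+\rho^2)/a-\rho h\big),\qquad L\rho=2\kappa a^{-3}.\tag{2}$$

### 2.2 An integral identity

Consider a smooth family of smooth bodies with $\dot g=2\varphi g$. Keep $z$ fixed and put $w=\dot\rho$.

**Lemma 1.** *We have*
$$-\int wLw\,dv=-\int\varphi\,d\dot m+\int\varphi^2\Big(\frac{4\rho}{a}+\frac{h|\nabla\rho|^2}{a^2}\Big)dv,\tag{3}$$
$$2\int w\kappa a^{-3}\,dv=\int\varphi a^{-2}\,dm.\tag{4}$$

**Proof.** The conformal variation formulas give
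$$\dot\kappa=\Delta\varphi+2\varphi(1-\kappa),\qquad a\dot a=\rho w+\langle\nabla\rho,\nabla w\rangle-\varphi|\nabla\rho|^2,$$
$$(aA)^{\cdot}=\nabla^2w+w\,\mathrm{Id}-2\varphi\nabla^2\rho-\nabla\varphi\otimes\nabla\rho-\nabla\rho\otimes\nabla\varphi+\langle\nabla\varphi,\nabla\rho\rangle\mathrm{Id}.$$
Differentiating $\det(aA)=a^2\kappa$ gives $\operatorname{tr}\big(\hat A(aA)^{\cdot}\big)=2\dot a\kappa+a\dot\kappa$. Substitute the three formulas and use $\operatorname{tr}(\hat A\nabla^2\rho)=2a\kappa-\rho h$. The result is
$$Lw=\operatorname{div}(a^{-1}\nabla\varphi)+a^{-2}\langle\hat A\nabla\rho,\nabla\varphi\rangle+2\varphi a^{-2}\big(a-\rho h+\kappa(1+\rho^2)/a\big).$$
Multiply by a function $\Psi$ and integrate by parts. By (2) and $A+\hat A=h\,\mathrm{Id}$,
$$\int\Psi Lw\,dv=\int\varphi\,G\Psi\,dv,\qquad G\Psi=\frac{\Delta\Psi+2\Psi}{a}-\frac{h\big(\rho\Psi+\langle\nabla\rho,\nabla\Psi\rangle\big)}{a^2}.$$
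Since $G\rho=ha^{-2}$, the choice $\Psi=\rho$ gives (4).

By (1), $m=a^{-1}(\Delta\rho+2\rho)v$. The operator $f\mapsto(\Delta f)v$ is conformally invariant, so
$$\dot m=\big(Gw+4\varphi\rho/a+\varphi h|\nabla\rho|^2/a^2\big)v.$$
The choice $\Psi=w$ now gives (3). ⋄

### 2.3 The infinitesimal estimate

For a convex set containing $o$ in its interior, let $R:\mathbf S^2\to(0,1]$ be its radial function in the Klein model centred at $o$.

**Proposition 2.** *There is $C_0=C_0(r)$ such that, if $B(o,r)\subset K$ and $\dot g=2\varphi g$, then*
$$\mathcal D:=-\int\varphi\,d\dot m+C_0\int\varphi^2\,(dv+dm)\ \ge0.$$
*Moreover, after subtracting an infinitesimal isometry $Y$ from the deformation,*
$$\|\dot R\|_{L^4(\mathbf S^2)}\le C(r)\,\mathcal D^{1/2}.$$
*One can choose $Y$ to depend smoothly on the time and on the position of the body.*

**Proof.** *Step 1: passing to the Klein model.* Fix $z\in B(o,r/2)$. Let $\Omega$ be the image of $K$ in the Klein model centred at $z$. It contains the Euclidean ball of radius $\tanh(r/2)$ and lies in the unit ball. Write
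$$X=a\,(1,y),\qquad n=c\,(p,\nu),\qquad c=\sqrt{1+\rho^2},\qquad p=\rho/c.$$
Here $\nu$ is the Euclidean unit normal and $p$ is the support function. Let $II_E$, $H_E$ and $dA_E$ be the Euclidean second fundamental form, its trace and the area element. Computing $\langle dX,dn\rangle$ and $\det(z,X,\partial_1X,\partial_2X)$ gives
$$II=ac\,II_E,\qquad d\mu:=p\,dA_E=\rho a^{-3}\kappa\,dv.$$
Hence $p^2II_E^{-1}\,dA_E=\rho^2a^{-2}\hat A\,dv$, as quadratic forms on covectors.

Put $f=w/\rho$ and $\psi=pf$. The Euclidean operator $\operatorname{div}(II_E^{-1}\nabla\,\cdot)+H_E$ sends $p$ to $2$. Together with (2), this gives
$$\begin{aligned}-\int wLw\,dv&=\int\rho^2a^{-2}\langle\hat A\nabla f,\nabla f\rangle\,dv-2\int f^2d\mu\\&=\int_{\partial\Omega}\big(II_E^{-1}(d\psi,d\psi)-H_E\psi^2\big)dA_E.\end{aligned}\tag{5}$$

By (4), $\int\psi\,dA_E=\frac12\int\varphi a^{-2}dm$. Divide the first formula of (2) by $\rho$ and integrate. The left side becomes nonnegative, so
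$$\int a^{-2}dm\le2\int p^{-2}d\mu\lesssim1.$$
By the Cauchy–Schwarz inequality,
$$\Big(\int\psi\,dA_E\Big)^2\lesssim\int\varphi^2dm.\tag{6}$$

*Step 2: Reilly's formula.* Solve the Neumann problem $\partial_\nu F=\psi$, with $\Delta F$ equal to the constant $|\Omega|^{-1}\int\psi\,dA_E$ in $\Omega$. Reilly's formula [Re] reads
$$\int_\Omega\big((\Delta F)^2-|\nabla^2F|^2\big)=\int_{\partial\Omega}\big(H_E\psi^2-2\langle\nabla\psi,\nabla^TF\rangle+II_E(\nabla^TF,\nabla^TF)\big)dA_E.$$
Completing the square shows that the right side is at least the opposite of (5). Now use (3), (6), $\rho\le a$ and $|\nabla\rho|\le a$. For a suitable $C_0$ we obtain
$$\int_\Omega|\nabla^2F|^2\le\mathcal D.$$
In particular $\mathcal D\ge0$.

Let $e$ be the mean of $\nabla F$ on $\Omega$. The domain $\Omega$ is bi-Lipschitz to a ball, with a constant depending only on $r$. The Poincaré inequality and the trace embedding $H^1(\Omega)\subset L^4(\partial\Omega)$ therefore give
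$$\|\psi-e\cdot\nu\|_{L^4(\partial\Omega)}\lesssim\mathcal D^{1/2}.$$

For $z\in B(o,r/2)$, the functions $a$ and $\rho$ are uniformly comparable to those of the point $o$. Put $\|Z\|=\|Z/\rho_o\|_{L^4(\mu_o)}$, and let $\ell_z$ be the vector $(0,e)$. We have proved that, for every such $z$,
$$\big\|\langle\dot n,z\rangle+\langle n,\ell_z\rangle\big\|\lesssim\mathcal D^{1/2},\qquad\langle\ell_z,z\rangle=0.\tag{7}$$

*Step 3: varying the base point.* We now work in the model centred at $o$, and $|\cdot|$ is the Euclidean norm of $\mathbf R^4$. For a constant vector $Z=(Z_0,\vec Z)$, we have $\langle n,Z\rangle/\rho=\nu\cdot\vec Z/p-Z_0$. The integrals of this function against $d\mu$ and $y\,d\mu$ are $-3|\Omega|Z_0$ and $|\Omega|\vec Z-Z_0\int y\,d\mu$. Hence
$$|Z|\lesssim\|\langle n,Z\rangle\|.\tag{8}$$

Fix four linearly independent points $z_j\in B(o,r/2)$, and define a linear map $T$ by $Tz_j=-\ell_{z_j}$. By (7) and linearity,
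$$\|\langle\dot n,z\rangle-\langle n,Tz\rangle\|\lesssim\mathcal D^{1/2}\qquad\text{for all }z\in B(o,r/2).$$
Comparing with (7) and using (8), we get $|Tz+\ell_z|\lesssim\mathcal D^{1/2}$. Since $\ell_z\perp z$, it follows that $|\langle Tz,z\rangle|\lesssim\mathcal D^{1/2}$ on $B(o,r/2)$.

So the symmetric part of $T$, for the Minkowski form, is $O(\mathcal D^{1/2})$. Let $-Y$ be its skew part. As $|n|\lesssim\rho$, we obtain
$$\big\|\,|\dot n-Yn|\,\big\|\lesssim\mathcal D^{1/2}.$$

After subtracting $Y$, the radial velocity is $\dot R=-R\,\langle\dot n-Yn,(1,y)\rangle/\rho$. Radial projection sends $\mu$ to $R^3$ times the round measure, and the estimate follows. The construction of $Y$ is smooth in all parameters. ⋄

## 3. Conformal factors of nearby dual metrics

We now turn the bi-Lipschitz hypothesis into a bound on a conformal factor. Let $g_{\mathbf S}$ and $\sigma$ be the round metric and measure. We write $|x-y|$ for the chordal distance and $D(x,\delta)$ for the chordal disc, which has area $\pi\delta^2$.

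### 3.1 Large metrics

By Klingenberg's lemma, a large metric has injectivity radius greater than $\pi$, and it is CAT(1).

**Lemma 2.** *In a large metric, a simple closed curve of length $\ell<2\pi$ bounds a disc of area at most $2\pi-\sqrt{4\pi^2-\ell^2}$.*

**Proof.** By Reshetnyak's majorization theorem [AKP], the curve is filled by a $1$-Lipschitz image of a convex spherical domain of perimeter $\ell$. This image covers one of the two sides of the curve. Apply the spherical isoperimetric inequality. ⋄

**Lemma 3.** *Let $\lambda g_{\mathbf S}$ be a large metric of area at most $S'$. Suppose that the complement of each disc $D(x,1/4)$ has area at least $2$. Then $\lambda\le\Lambda(S')$.*

**Proof.** Take a stereographic coordinate $\zeta$ centred at $x$, and write the metric as $\omega|d\zeta|^2$. The lengths $\ell(t)$ of the circles $|\zeta|=t$ satisfy $\int\ell(t)^2\,dt/t\le2\pi S'$. So for some $t\in[\delta,\sqrt\delta]$ we have $\ell(t)^2\le4\pi S'/\log(1/\delta)$.

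For $\delta=\delta(S')$ small, Lemma 2 shows that one side of this circle has area less than $\pi/16$. By hypothesis it is the inner side.

The curvature bound gives $\Delta\omega\ge-2\omega^2$. Heinz's lemma [MS, Lemma 4.3.2] states that this inequality, together with $\int_{|\zeta|<\delta}\omega<\pi/16$, implies $\omega(0)\le8\pi^{-1}\delta^{-2}\int_{|\zeta|<\delta}\omega$. ⋄

**Lemma 4.** *For a smooth body, every $g$-ball of radius $\delta$ has $m$-measure at most $C\delta\,m(\mathbf S^2)$, where $C$ is universal.*

**Proof.** Assume $\delta\le1/4$. Let $d$ be the distance to the centre, and put $F=\sqrt{d^2+\delta^2}$. By Hessian comparison, $\nabla^2F\ge0$ where $d\le1$, and $\nabla^2F\ge(c/\delta)g$ where $d\le\delta$.

Let $\Theta$ be smooth and nondecreasing, equal to the identity on $[0,1/2]$ and constant on $[1,\infty)$. Then $\nabla^2\Theta(F)\ge-Cg$ everywhere. Since $\operatorname{div}\hat A=0$, we have $\int\operatorname{tr}(\hat A\nabla^2\Theta(F))\,dv=0$. As $\hat A>0$ and $\operatorname{tr}\hat A=h$, the claim follows. ⋄

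### 3.2 Comparison of the conformal factors

Put
$$s=\varepsilon\log(1/\varepsilon),\qquad k(t)=\log(1+\varepsilon/t).$$

**Proposition 3.** *Let $P_0,P_1$ be compact polyhedra of area at most $S$ whose dual metrics are $e^\varepsilon$-bi-Lipschitz, with $\varepsilon$ small in terms of $S$. There are smooth bodies $K_i\supset P_i$, arbitrarily close to $P_i$, whose dual metrics can be written $e^{2u_i}g_{\mathbf S}$ with*
$$e^{2u_i}\le\Lambda\lesssim1,\qquad|u_1-u_0|\lesssim s+W,\qquad W(x)=\int k(|x-y|)\,d\beta(y),$$
*where $\beta$ is a positive measure of mass $\lesssim1$.*

**Proof.** *Step 1: conformal coordinates.* Uniformize the two dual metrics, and let $\alpha_0,\alpha_1$ be their area measures on $\mathbf S^2$. By Hersch's lemma [H], we may assume that $\alpha_0$ has barycentre $0$.

The bi-Lipschitz map becomes an $e^{2\varepsilon}$-quasiconformal map $F$, which distorts areas by a factor at most $e^{2\varepsilon}$. Choose the second uniformization so that $F$ preserves orientation and fixes $0,1,\infty$.

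A $K$-quasiconformal map moves every cross-ratio by at most $\log K$ in the hyperbolic metric of $\mathbf C\setminus\{0,1\}$ [A, Ch. III]. The density of this metric is at least $c/\big(|\zeta|(1+|\log|\zeta||)\big)$, so it dominates a multiple of the round metric. Applied to $(x,0,1,\infty)$, this gives $|F(x)-x|\le C\varepsilon$.

Now let $|x-y|=\varepsilon$, and take two of the three fixed points, $x'$ and $y'$, at distance at least $1/2$ from $x$. The quantity
$$\frac{|x-y|\,|x'-y'|}{|x-x'|\,|y-y'|}$$
is the modulus of a cross-ratio and is comparable to $\varepsilon$. By the density bound, $F$ changes its logarithm by $O(s)$. Hence $F(D(x,\varepsilon))\subset D(F(x),\varepsilon e^{Cs})$, and
$$\alpha_0\big(D(x,\varepsilon)\big)\le e^{Cs}\,\alpha_1\big(D(F(x),\varepsilon e^{Cs})\big).\tag{9}$$
The same holds with $\alpha_0,\alpha_1$ exchanged and $F^{-1}$ in place of $F$.

The mass of $\alpha_0$ is at least $4\pi$ and its barycentre is $0$. So it gives mass more than $5$ to the complement of any cap of angular radius $\pi/4$. Hence both $\alpha_i$ give mass more than $4$ to the complement of any $D(x,1/2)$.

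*Step 2: smoothing.* Parametrize support planes by their Euclidean normal $\nu$ in a Klein model. The dual metric is then
$$\frac{d\nu^2}{1-p^2}-\frac{dp^2}{(1-p^2)^2}.$$
Let smooth bodies containing $P_i$ converge to $P_i$. The gradients of their support functions converge almost everywhere, and $p^2+|\nabla p|^2$ stays bounded away from $1$. Their dual metrics therefore converge almost everywhere and are uniformly comparable to $d\nu^2$.

The suitably normalized uniformizing maps then converge uniformly [A, Ch. V], and the area measures converge weakly to $\alpha_i$. Lemma 3 applies to close enough approximations and bounds their densities by $\Lambda$. The measures of discs thus converge uniformly. After increasing $C$, both forms of (9) hold for close enough approximations $K_0,K_1$.

*Step 3: potentials.* The curvature bound reads $1-\Delta u_i<e^{2u_i}\le\Lambda$. So $\beta_i=(\Delta u_i+\Lambda)\sigma/2\pi$ is a positive measure of mass $2\Lambda$, and
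$$u_i(x)=c_i+\int\log|x-y|\,d\beta_i(y).$$
Let $\beta=\beta_0+\beta_1$. Define $\bar u_i$ by the same formula as $u_i$, with $|x-y|+\varepsilon$ in place of $|x-y|$. The following three bounds are checked directly on the kernels:
$$0\le\bar u_i-u_i\le W,\qquad\sup_{D(x,C\varepsilon)}u_i\le\bar u_i(x)+C'W(x),$$
$$\frac1{\pi\varepsilon^2}\int_{D(x,\varepsilon)}u_i\,d\sigma\ge\bar u_i(x)-C'W(x).$$
Bound the left side of (9) from below by Jensen's inequality, and the right side from above by the supremum. This gives $\bar u_0-\bar u_1\lesssim s+W$. The opposite inequality follows in the same way. ⋄

**Remark.** Suppose that a positive measure $m$ satisfies $m(D(x,\delta))\le B\delta$ for all $x$ and $\delta$. Integrating $k$ and $k^2$ over level sets and using Minkowski's inequality, we get
$$\int W\,dm\lesssim Bs,\qquad\int W^2dm\lesssim B\varepsilon.\qquad\text{Similarly, }\ \|W\|_{L^2(\sigma)}\lesssim s.\tag{10}$$

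## 4. The compact case

Let $P_0=P$ and $P_1=P'$ be compact. We may assume that $\eta=Ms$ is small in terms of $r$ and $S$, since Theorem 3 is otherwise trivial. Take $K_0,K_1$ from Proposition 3, with total mean curvature at most $2M$. Put $\lambda_i=e^{2u_i}$.

### 4.1 A path of large metrics

The segment from $u_0$ to $u_1$ need not preserve the curvature bound. We therefore go through a slightly larger metric.

**Lemma 5.** *There is a smooth function $u_2$, with $e^{2u_2}\lesssim1$, such that for $i=0,1$:*

- *the function $\varphi_i=u_2-u_i$ satisfies $s\le\varphi_i\lesssim s+W$;*
- *the metrics $g_{i,t}=e^{2(u_i+t\varphi_i)}g_{\mathbf S}$ are large for $0\le t\le1$.*

**Proof.** Put $\xi=u_1-u_0$ and $q=\sqrt{\xi^2+s^2}$. By (10), $\|q\|_{L^2}\lesssim s$.

Let $\tilde u=(u_0+u_1+q)/2$. It lies between $\max(u_0,u_1)$ and $\max(u_0,u_1)+s$. Since $\Delta q\ge(\xi/q)\Delta\xi$, the function $\Delta\tilde u$ dominates a pointwise convex combination of $\Delta u_0$ and $\Delta u_1$. Hence
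$$1-\Delta\tilde u<\max(\lambda_0,\lambda_1)\le\lambda_i+2\Lambda q.$$

We have $\int\lambda_0\,d\sigma\ge4\pi$ and $\|\lambda_1-\lambda_0\|_{L^1}\lesssim s$, so $\int\lambda_0\lambda_1\,d\sigma\ge1$. Solve
$$\Delta\chi=2\Lambda q-b\lambda_0\lambda_1,\qquad\min\chi=s+b\Lambda,$$
where $b>0$ is chosen so that the right side has mean zero. Then $b\lesssim s$, and the $L^2$ estimate for the Poisson equation gives $\max\chi\lesssim s$.

Put $u_2=\tilde u+\chi$. The stated bounds on $u_2$ and $\varphi_i$ hold, and
$$1-\Delta u_2<\lambda_i(1+b\Lambda)\le\lambda_i(1+2\varphi_i).$$
It follows that
$$1-\Delta(u_i+t\varphi_i)<\lambda_i(1+2t\varphi_i)\le e^{2(u_i+t\varphi_i)}.$$
So $g_{i,t}$ has curvature less than $1$.

Suppose that, for some $t>0$, it has a closed geodesic of length at most $2\pi$. By Klingenberg's lemma, a shortest closed geodesic has length twice the injectivity radius, so it is simple. By Gauss–Bonnet, both of its sides have area greater than $2\pi$.

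For $g_{i,0}$, this curve has length at most $2\pi e^{-ts}$. By Lemma 2, one of its sides has $g_{i,0}$-area at most $2\pi-\sqrt{ts}$. Passing to $g_{i,t}$ increases areas by at most $Ct\int\varphi_i\,d\sigma\lesssim ts$. This is a contradiction when $s$ is small. ⋄

### 4.2 Integration along the path

**Proof of Theorem 3 for compact polyhedra.** Fix $i$ and write $\varphi=\varphi_i$. By Theorem 4, the metrics $g_{i,t}$ are realized by a smooth family $K_t$ starting at $K_i$. Let $M_t$ be the total mass of $m_t$, and put
$$J(t)=\int\varphi\,dm_t\ \ge\ sM_t.$$
Since $g_{i,t}\lesssim g_{\mathbf S}$, Lemma 4 gives $m_t(D(x,\delta))\lesssim\delta M_t$. By (10),
$$J(0)\lesssim Ms,\qquad\int\varphi^2(dv_t+dm_t)\lesssim s(1+M_t)\le s+J(t).\tag{11}$$

Let $B(o_i,r)\subset P_i$, with $o_0=o$. We apply Proposition 2 at $o_i$, with radius $r/2$. Move the bodies by isometries, solving the differential equation that subtracts $Y$ at each time. Let $[0,T]$ be the largest interval on which $B(o_i,r/2)\subset K_t$.

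On this interval, $\mathcal D\ge0$ and (11) give $J'\lesssim s+J$. By Gronwall's lemma, $J\lesssim Ms$. Since $J\ge0$,
$$\int_0^T\mathcal D\,dt=J(0)-J(T)+C_0\int_0^T\!\!\int\varphi^2(dv_t+dm_t)\,dt\lesssim Ms=\eta.\tag{12}$$
Proposition 2 and the Cauchy–Schwarz inequality now give $\|R_t-R_0\|_{L^4}\lesssim\eta^{1/2}$.

These radial functions are uniformly Lipschitz. A Lipschitz function on $\mathbf S^2$ with supremum norm $\delta\le1$ has $L^4$ norm at least $c\delta^{3/2}$. Hence $\|R_t-R_0\|_\infty\lesssim\eta^{1/3}$. For $\eta$ small, $K_t$ contains $B(o_i,3r/4)$, and so $T=1$.

Thus (12) holds on both paths. By the uniqueness in Theorem 4, the two paths end at the same body, up to isometry.

Now follow the first path from $K_0$, and then the second one backwards, keeping the base point $o$ throughout. The quantity $\mathcal D$ depends neither on the base point nor on the direction of time. So its integral over the whole path is $\lesssim\eta$. The same continuity argument keeps $B(o,r/2)$ inside the body all along. It produces an isometry $\gamma$ with $\|R_{K_0}-R_{\gamma K_1}\|_{L^4}\lesssim\eta^{1/2}$.

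Let $K_i$ tend to $P_i$. The isometries stay in a compact set, and a limit satisfies
$$B(o,r/2)\subset\gamma P',\qquad\|R_P-R_{\gamma P'}\|_{L^4}\lesssim\eta^{1/2},\qquad\|R_P-R_{\gamma P'}\|_\infty\lesssim\eta^{1/3}.\tag{13}$$
These bounds imply the theorem. ⋄

**Proof of Corollary 1.** Steiner's formula bounds the area and the total bending in terms of $\varrho$. On a fixed ball, the Klein and hyperbolic distances are comparable. Apply Theorem 3 when $\eta$ is small; the other case is trivial. ⋄

### 4.3 A bound on the exponent

**Proof of Proposition 1.** Let $P$ be a regular compact tetrahedron. Obtain $P_\delta$ by cutting off each vertex with the plane orthogonal to its axis at distance $\delta$. This lowers the circumradius by at least $c\delta$. So every isometric copy of $P_\delta$ is at Hausdorff distance at least $c\delta$ from $P$.

Let $x$ be a vertex of $P$, with dual triangle $n_1n_2n_3$. Let $e$ be the centre of this triangle. The new face has normal $N=\cosh\delta\,e-\sinh\delta\,x$. Since $\langle x,n_j\rangle=0$,
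$$\langle N,n_j\rangle=\langle e,n_j\rangle+O(\delta^2).$$
The dual metric changes by replacing the three nondegenerate triangles $e\,n_jn_{j+1}$ with the triangles $Nn_jn_{j+1}$. Their side lengths differ by $O(\delta^2)$. The dual metrics of $P$ and $P_\delta$ are therefore $e^{C\delta^2}$-bi-Lipschitz. ⋄

## 5. The finite volume case and the hyperideal case

Both cases reduce to the preceding one by truncation.

### 5.1 Ideal vertices

Send an ideal vertex of $P$ to $\infty$ in the upper half-space, so that its horoball is $\{x_3>1\}$. Then $P$ lies over a convex polygon $Q$ of diameter at most $1$, and it coincides with $Q\times(1,\infty)$ in the horoball. We may assume $0\in Q$.

Remove the part of $P$ that lies outside the hemisphere of centre $0$ and radius $1/\varepsilon$. Doing this at every ideal vertex gives a compact polyhedron $P^\varepsilon$.

**Lemma 6.** *The dual metrics of $P$ and $P^\varepsilon$ are $e^{C\varepsilon}$-bi-Lipschitz, for $\varepsilon$ small and a universal $C$.*

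**Proof.** Let $N$ be the outward normal of a new face. Let $n_\alpha$ be the normal of the vertical support plane of $P$ in the direction $\alpha$. Then $\langle n_\alpha,N\rangle$ equals $\pm\varepsilon$ times the support function of $Q$. This function of $\alpha$ and its derivative are therefore at most $\varepsilon$ in absolute value. So the Gram matrix of $(N,n_\alpha,\partial_\alpha n_\alpha)$ is $\mathrm{Id}+O(\varepsilon)$.

The hemisphere dual to the ideal vertex is replaced by the surface
$$(t,\alpha)\mapsto\frac{\cos t\,N+\sin t\,n_\alpha}{\sqrt{1+\langle n_\alpha,N\rangle\sin2t}},\qquad0\le t\le\pi/2.$$
Its metric agrees with $dt^2+\sin^2t\,d\alpha^2$ up to a relative error $O(\varepsilon)$. The boundary $t=\pi/2$ and the rest of the dual surface are unchanged. ⋄

**End of the proof of Theorem 3.** Again assume that $\eta$ is small. Each ideal vertex contributes $2\pi$ to the area of the dual metric, so there are at most $2+S/2\pi$ of them. At each one the exterior angles add up to $2\pi$. Hence $P^\varepsilon$ has total bending at most $M+C\log(1/\varepsilon)$. Its area is at most $S$, since it is a convex subset of $P$.

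The centre of any ball of radius $r/2$ contained in $P$ has height $x_3\lesssim1$, because $Q$ has diameter at most $1$. The removed parts are thus at distance at least $\log(1/\varepsilon)-C$ from that centre. It follows that $B(o,r)\subset P^\varepsilon$. It also follows that the radial functions of $P$ and $P^\varepsilon$, taken at any such centre, differ by $O(\varepsilon^2)$.

The same holds for $P'$. By Lemma 6, the compact case applies to $P^\varepsilon$ and $P'^\varepsilon$, with $C\varepsilon$ in place of $\varepsilon$. Then (13) for these two polyhedra gives (13) for $P$ and $P'$. ⋄

### 5.2 Hyperideal vertices

**Proof of Corollary 2.** Truncate each strictly hyperideal vertex by its polar plane. The dual metric of the resulting polyhedron is described in [Ro, §4.3]. It consists of one sector
$$dt^2+\sin^2t\,d\alpha^2,\qquad0\le t\le\pi/2,\quad0\le\alpha\le\theta_e,$$
for each end of each edge $e$, whether that end is ideal or not. The gluing depends only on the combinatorics.

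Multiplying $\alpha$ by $\theta'_e/\theta_e$ in each sector gives an $e^\varepsilon$-bi-Lipschitz map between the two dual metrics. Theorem 3 applies. ⋄

## 6. Mathematical conclusion

Letting $\varepsilon$ tend to $0$ in Theorem 3 shows again that finite volume polyhedra with isometric dual metrics are congruent. The estimate compares the polyhedra as sets and does not follow a numbering of their faces.

The optimal Hausdorff exponent remains undetermined. We have shown that it lies between $1/3$ and $1/2$. I expect the value $1/2$, but have not proved it; the loss in our argument occurs in the passage from $L^4$ to $L^\infty$. The Fuchsian case of [Ro] is not treated here, since the conformal structure would then vary along the path.

## References

[A] L. Ahlfors, *Lectures on quasiconformal mappings*, 2nd ed., AMS, 2006.

[AKP] S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov geometry: foundations*, AMS, 2024.

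[BB] X. Bao, F. Bonahon, Hyperideal polyhedra in hyperbolic 3-space, *Bull. Soc. Math. France* 130 (2002).

[DS] B. Dular, J.-M. Schlenker, Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core, arXiv:2612.00396.

[H] J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, *C. R. Acad. Sci. Paris* 270 (1970).

[HR] C. Hodgson, I. Rivin, A characterization of compact convex polyhedra in hyperbolic 3-space, *Invent. Math.* 111 (1993).

[I] I. Izmestiev, Infinitesimal rigidity of convex polyhedra through the second derivative of the Hilbert–Einstein functional, *Canad. J. Math.* 66 (2014).

[KM] A. Kolesnikov, E. Milman, Poincaré and Brunn–Minkowski inequalities on the boundary of weighted Riemannian manifolds, *Amer. J. Math.* 140 (2018).

[LX] S. Li, X. Xiang, Global dihedral rigidity of compact convex polyhedra in hyperbolic three-space, arXiv:2612.26694.

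[MS] D. McDuff, D. Salamon, *J-holomorphic curves and symplectic topology*, 2nd ed., AMS, 2012.

[P] R. Prosanov, Dual metrics on the boundary of strictly polyhedral hyperbolic 3-manifolds, arXiv:2203.16971.

[Re] R. Reilly, Applications of the Hessian operator in a Riemannian manifold, *Indiana Univ. Math. J.* 26 (1977).

[Ri] I. Rivin, A characterization of ideal polyhedra in hyperbolic 3-space, *Ann. of Math.* 143 (1996).

[Ro] M. Rousset, Sur la rigidité de polyèdres hyperboliques en dimension 3 : cas de volume fini, cas hyperidéal, cas fuchsien, arXiv:math/0211280.

[S1] J.-M. Schlenker, Surfaces convexes dans des espaces lorentziens à courbure constante, *Comm. Anal. Geom.* 4 (1996).

[S2] J.-M. Schlenker, Hyperbolic manifolds with convex boundary, *Invent. Math.* 163 (2006).

[S3] J.-M. Schlenker, Hyperideal polyhedra in hyperbolic manifolds, arXiv:math/0212355.

[V] Yu. A. Volkov, An estimate for the deformation of a convex surface in terms of the change of its intrinsic metric (in Russian), *Ukrain. Geom. Sb.* 5–6 (1968).
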